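# The energy-critical stochastic Zakharov system via a Miura transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Herr, Röckner, Spitz and Zhang on local well-posedness and the blow-up alternative for the stochastic Zakharov system in $H^1(\mathbb R^4)\times L^2(\mathbb R^4)$. The rough part of the ion density is written as $\operatorname{div}A+|A|^2$, and the gradient of the Schrödinger component $X$ is replaced by $\nabla X-AX$. This removes the loss of derivatives, and solutions are then constructed from the endpoint Strichartz estimate in $L^2$. No Fourier restriction or local smoothing norms are used. The argument needs a weaker hypothesis on the noise and gives unconditional uniqueness. It also yields the regularization by noise theorem of the same authors, with a rate.

## 1. Introduction and main results

We consider the stochastic Zakharov system on $\mathbb R^4$,

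$$
\begin{aligned}
i\,dX+\Delta X\,dt&=\operatorname{Re}(Y)X\,dt-i\mu X\,dt+iX\,dW_1,\\
\alpha^{-1}i\,dY+|\nabla|Y\,dt&=-|\nabla||X|^2\,dt+dW_2,
\end{aligned}\tag{1.1}
$$

with deterministic data $(X_0,Y_0)\in H^1\times L^2$. The noise and the Itô correction are

$$
W_j=\sum_{k\ge1}i\phi^{(j)}_k\beta^{(j)}_k,\qquad \mu=\frac12\sum_{k\ge1}|\phi^{(1)}_k|^2 .
$$

The $\beta_k^{(j)}$ are independent real Brownian motions for a filtration satisfying the usual conditions. We set the sound speed $\alpha$ equal to $1$. Any other value $\alpha>0$ only changes constants below.

Herr, Röckner, Spitz and Zhang [HRSZ] proved that (1.1) is locally well-posed and obeys a blow-up alternative. Their proof has to recover two derivatives. One is lost in the source $|\nabla||X|^2$. The other is lost when the multiplicative noise is removed by the substitution $u=e^{-W_1}X$. We recover the first by an algebraic identity. The noise can then be kept in Itô form throughout the construction, so the second loss does not occur.

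**Hypothesis (H₀).** The functions $\phi_k^{(j)}$ are real-valued, and

$$
\sum_k\|\phi_k^{(1)}\|_{H^4}^2+\sum_k\|\phi_k^{(2)}\|_{H^2}^2<\infty .
$$

This is Hypothesis (H) of [HRSZ] without its integrability condition on $\nabla\phi_k^{(1)}$ along the coordinate directions.

**Theorem 1.1 (LWP and blow-up alternative).** *Assume (H₀) and let $(X_0,Y_0)\in H^1\times L^2$. There are a stopping time $\tau^*>0$ and an adapted solution $(X,Y)\in C([0,\tau^*),H^1\times L^2)$ of (1.1) with the following properties.*

*(a) If $(X',Y')$ is any solution on $[0,\tau']$ with the same data, in the sense of Definition 2.1, then almost surely $\tau'<\tau^*$ and $(X',Y')=(X,Y)$ on $[0,\tau']$.*

*(b) Almost surely, $X\in L^4(0,T;W^{1/2,4})$ for all $T<\tau^*$, and if $\tau^*<\infty$, then*

$$
\limsup_{t\to\tau^*}\big(\|X(t)\|_{H^1}+\|Y(t)\|_{L^2}\big)=\infty\qquad\text{or}\qquad \|X\|_{L^2(0,\tau^*;W^{1/2,4})}=\infty .
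$$

This contains [HRSZ, Theorem 1.1]. Uniqueness is formulated there within an auxiliary space $\mathbb X^1$. That space has no role here, because (a) assumes nothing beyond continuity in the energy space.

The same estimates apply to non-conservative noise.

**Theorem 1.2 (Regularization by noise).** *Let $W_2=0$ and $W_1=i\phi\beta$, where $\beta$ is a real Brownian motion and $\phi\in\mathbb C$ is a constant with $c=\operatorname{Im}\phi\ne0$. Put $\hat\mu=\frac12(|\phi|^2-\phi^2)$. For each $(X_0,Y_0)\in H^1\times L^2$ there is $C=C(X_0,Y_0)$ such that, with probability at least $1-C/|c|$, the solution of (1.1) is global and*

$$
\big(e^{-it\Delta}e^{\hat\mu t-W_1(t)}X(t),\ e^{-it|\nabla|}Y(t)\big)
$$

*converges in $H^1\times L^2$ as $t\to\infty$.*

Letting $c\to\infty$ gives [HRSZ, Theorem 1.4].

*Remark 1.3.* Two further results of [HRSZ] are not reproved here. Their Theorem 1.2 is a variant with arbitrary continuous driving paths. Their Theorem 1.3, on existence below the ground state, also needs the uniform Strichartz estimate of [CHN1].

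### 1.1. Background and motivation

**1.1.1. Deterministic Zakharov system.** Bejenaru, Guo, Herr and Nakanishi [BGHN] reached the four-dimensional energy space by combining normal forms with energy conservation and compactness. Candy, Herr and Nakanishi [CHN2] obtained a contraction argument, and the sharp range of regularities, in adapted Fourier restriction spaces. Below the ground state, solutions are global [CHN1] and scatter [CN]. Above it they can blow up [KS]. Unconditional uniqueness in the energy space for $d\le3$ is due to Masmoudi and Nakanishi [MN].

**1.1.2. Stochastic NLS.** Truncating the nonlinearity by a running Strichartz norm goes back to de Bouard and Debussche [BD]. Strichartz estimates for stochastic convolutions were developed by Brzeźniak and Millet [BM] and Hornung [Ho]. We use both techniques. The rescaling transform of Barbu, Röckner and Zhang [BRZ] enters the proof of Theorem 1.1 once, in the blow-up alternative.

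**1.1.3. Stochastic Zakharov system.** The proof in [HRSZ] combines the spaces and bilinear estimates of [CHN2] with lateral Strichartz spaces. It shows that the resulting norms are stable under rescaling and gluing, and then restarts the rescaled equation at a sequence of stopping times. Spitz, Zhang and Zhao [SZZ] refined this framework to cover all $d\ge4$ and the full deterministic range of regularities. They also sharpened the blow-up criterion. Our argument is confined to the four-dimensional energy space.

### 1.2. Novelties of the present work

Suppose for the moment that there is no noise and that $Y$ is small in $L^2$. Let $A$ be the small curl-free solution of $\operatorname{div}A+|A|^2=\operatorname{Re}Y$, and put $w=\nabla X-AX$. Then

$$
(i\partial_t+\Delta)w=(\operatorname{Re}Y-2\nabla A)w-i(\partial_tA)X,\qquad \nabla|X|^2=2\operatorname{Re}(\overline Xw)+2A|X|^2 .
$$

The source in the wave equation is real, so $\partial_t\operatorname{Re}Y=-|\nabla|\operatorname{Im}Y$. Hence $\partial_tA$, like $\nabla A$, is small in $L^2$. The first identity then gives $w\in L^\infty_tL^2_x\cap L^2_tL^4_x$ by the endpoint Strichartz estimate, and the second gives $|\nabla||X|^2\in L^2_{t,x}$. No time regularity of $X$ is used, which is why the noise causes no difficulty.

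The quadratic term in the equation for $A$ is needed. Without it, the equation for $w$ would contain $(\nabla A)AX$, and estimating this term would require $X\in L^2_tL^\infty_x$.

The algebra is classical. The map $A\mapsto\operatorname{div}A+|A|^2$ is Miura's [Mi]; see [KPST] for its use with rough potentials. Lemma 2.3 is the multidimensional Darboux identity [ABI], or equivalently the intertwining of the Witten Laplacians on functions and one-forms [Wi]. Related exponential transforms for rough static potentials appear in [HL, DW]. For the Zakharov system, Ozawa and Tsutsumi [OT] removed the derivative loss at the $H^2$ level by adding the unknown $\partial_tX$. What we add is the use of the Miura representation for the time-dependent density at the critical regularity.

### 1.3. Notation

Spatial norms are taken over $\mathbb R^4$, and $\dot H^1=\{f\in L^4:\nabla f\in L^2\}$. For $1<r<4$ let $1/r^*=1/r-1/4$. The Hardy–Littlewood–Sobolev inequality gives

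$$
\|\nabla\Delta^{-1}f\|_{L^{r^*}}\lesssim\|f\|_{L^r}.\tag{1.2}
$$

We write $D_AX=\nabla X-AX$, and $\nabla A$ for the matrix $(\partial_kA_j)$. A field is *small* if its $L^4$ norm is below a suitable absolute constant. We abbreviate $\beta_k=\beta_k^{(1)}$, and we use the standard equivalence of weak and mild solutions of linear equations [DZ].

**Organization.** Section 2 introduces the transform and Section 3 contains the space-time estimates. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5.

## 2. Miura transforms

**Definition 2.1.** Let $\tau$ be a bounded stopping time. A *solution on $[0,\tau]$* is an adapted process with paths in $C([0,\tau],H^1\times L^2)$ such that, almost surely and for all $t\le\tau$,

$$
\begin{aligned}
X(t)&=X_0+\int_0^t\big(i\Delta X-i\operatorname{Re}(Y)X-\mu X\big)\,ds+\int_0^tX\,dW_1,\\
Y(t)&=Y_0+i\int_0^t|\nabla|\big(Y+|X|^2\big)\,ds-iW_2(t)
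\end{aligned}
$$

in $H^{-1}$. A *solution on $[0,\tau^*)$* is a continuous adapted process that is a solution on $[0,\tau]$ for every bounded stopping time $\tau<\tau^*$.

The stochastic convolution $\mathcal T(t)=-i\int_0^te^{i(t-s)|\nabla|}\,dW_2(s)$ has continuous paths in $H^2$. For $v=Y-\mathcal T$, the wave equation says that $v=v[\,|\nabla||X|^2]$, where

$$
v[f](t)=e^{it|\nabla|}Y_0+i\int_0^te^{i(t-s)|\nabla|}f(s)\,ds .\tag{2.1}
$$

We call a continuous $L^2$-valued function $v$ *admissible* if $\partial_t\operatorname{Re}v=-|\nabla|\operatorname{Im}v$. Thus $v[f]$ is admissible whenever $f$ is real and $v[f]$ is continuous in $L^2$.

The following observation is used several times. Let $\mathcal L$ be a matrix of operators of the form $f\mapsto\partial_j\Delta^{-1}(Bf)$ with $B$ small. By (1.2) and Hölder's inequality, $\mathcal L$ has norm at most $\frac12$ on each of $L^2$, $L^4$ and $L^8$. If $f\in L^4$ and $f=g+\mathcal Lf$, then $f=\sum_{n\ge0}\mathcal L^ng$, and so

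$$
\|f\|_{L^p}\le2\|g\|_{L^p},\qquad p=2,4,8.\tag{2.2}
$$

It is not necessary to know beforehand that $f\in L^p$.

**Lemma 2.2 (Inverse Miura map).** *For $\delta>0$ sufficiently small, there are Lipschitz maps $A$ and $\dot A$ from $\{\|v\|_{L^2}\le\delta\}$ to the real vector fields in $\dot H^1$ and $L^2$, respectively, with the following properties. Both vanish at $0$, the field $A(v)$ is curl-free, and*

$$
\operatorname{div}A(v)+|A(v)|^2=\operatorname{Re}v .
$$

*If $v(\cdot)$ is admissible with values in this ball, then $A(v(t))=A(v(0))+\int_0^t\dot A(v(s))\,ds$.*

*Proof.* Define $A$ and $\dot A$ by

$$
A=\nabla\Delta^{-1}\big(\operatorname{Re}v-|A|^2\big),\qquad \dot A=-\nabla\Delta^{-1}\big(|\nabla|\operatorname{Im}v+2A\cdot\dot A\big).
$$

Since $\|\nabla\Delta^{-1}f\|_{\dot H^1}=\|f\|_{L^2}$ and $\dot H^1\subset L^4$, the first equation is solved by contraction in the ball of radius $2\delta$ in $\dot H^1$. The second is solved in $L^2$ by a Neumann series. Subtracting the equations for two values of $v$ gives the Lipschitz bounds.

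If $v$ is admissible, the quotient $B_\kappa=\kappa^{-1}\big(A(v(t+\kappa))-A(v(t))\big)\in L^4$ satisfies

$$
B_\kappa=-\nabla\Delta^{-1}\Big(|\nabla|\,\frac1\kappa\int_t^{t+\kappa}\operatorname{Im}v\,ds+\big(A(v(t+\kappa))+A(v(t))\big)\cdot B_\kappa\Big).
$$

By (2.2), $B_\kappa\in L^2$. As $\kappa\to0$, the average converges in $L^2$ and the coefficient converges in $L^4$. Hence $B_\kappa\to\dot A(v(t))$ in $L^2$, and this limit is continuous in $t$. ∎

**Lemma 2.3 (Intertwining identity).** *If $A$ is smooth, real and curl-free, and $q=\operatorname{div}A+|A|^2$, then for every distribution $X$,*

$$
D_A(\Delta-q)X=(\Delta-q+2\nabla A)D_AX .
$$

*Proof.* By the product rule, the $j$-th component of $D_A(\Delta-q)X-(\Delta-q)D_AX$ is

$$
(\Delta A_j-\partial_jq)X+2\nabla A_j\cdot\nabla X .
$$

Since $A$ is curl-free, $\partial_jq=\Delta A_j+2A\cdot\nabla A_j$. The expression therefore equals $2\nabla A_j\cdot D_AX$. ∎

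**Lemma 2.4 (Coercivity).** *If $A$ is small, $X\in H^1$ and $r\in\{2,\frac83\}$, then*

$$
\|X\|_{L^{r^*}}+\|\nabla X\|_{L^r}\lesssim\|D_AX\|_{L^r}.
$$

*Proof.* Here $r^*\in\{4,8\}$. Apply (2.2) and (1.2) to

$$
X=\Delta^{-1}\operatorname{div}(D_AX)+\Delta^{-1}\operatorname{div}(AX).\tag{2.3}
$$

This bounds $X$ in $L^{r^*}$. Then use $\nabla X=D_AX+AX$ and Hölder's inequality. ∎

## 3. Functional framework

We work in the Strichartz space $S(T)=C([0,T],L^2)\cap L^2(0,T;L^4)$, with

$$
\|U\|_{S(T)}=\sup_{t\le T}\|U(t)\|_{L^2}+\|U\|_{L^2(0,T;L^4)} .
$$

Functions may be vector-valued. For fixed $U$ this norm is continuous and nondecreasing in $T$.

### 3.1. Control of linear Schrödinger flows

In this subsection $\tau$ is a bounded stopping time, and all coefficients are progressively measurable. The constants do not depend on $\tau$.

**Lemma 3.1 (Strichartz estimate, cf. [BM, Ho]).** *If $dU=(i\Delta U+F)\,dt+\sum_k\Psi_k\,d\beta_k$ on $[0,\tau]$, then*

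$$
\mathbb E\|U\|_{S(\tau)}^2\lesssim\mathbb E\|U(0)\|_{L^2}^2+\mathbb E\int_0^\tau\Big(\|F\|_{L^{4/3}}^2+\sum_k\|\Psi_k\|_{L^2}^2\Big)dt .
$$

*In particular, $U$ has paths in $S(\tau)$ if the right side is finite.*

*Proof.* The contributions of $U(0)$ and $F$ are bounded pathwise by the endpoint estimate of Keel and Tao [KT]:

$$
\Big\|e^{it\Delta}f+\int_0^te^{i(t-s)\Delta}F\,ds\Big\|_{S(T)}\lesssim\|f\|_{L^2}+\|F\|_{L^2(0,T;L^{4/3})}.
$$

Set $\Psi_k=0$ after $\tau$ and let $I(t)=\sum_k\int_0^te^{i(t-s)\Delta}\Psi_k\,d\beta_k$. Doob's inequality for the martingale $e^{-it\Delta}I(t)$ bounds $\mathbb E\sup_t\|I(t)\|_{L^2}^2$. Since $L^4$ has martingale type 2, the Itô inequality [Br] gives

$$
\mathbb E\|I(t)\|_{L^4}^2\lesssim\mathbb E\int_0^t\sum_k\|e^{i(t-s)\Delta}\Psi_k(s)\|_{L^4}^2\,ds .
$$

Integrate in $t$, exchange the integrals, and apply the Keel–Tao estimate to each $\Psi_k(s)$. ∎

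**Lemma 3.2 (Linear systems).** *There is $\delta_0>0$ with the following property. Let $a\in L^1(0,\infty)$ be deterministic and nonnegative. Let $M,N,G_k$ be matrix-valued coefficients such that, for $t\le\tau$,*

$$
\|M(t)\|_{L^2}\le\delta_0,\qquad \|N(t)\|_{L^4}^2+\sum_k\|G_k(t)\|_{L^\infty}^2\le a(t).
$$

*Then, for $U_0\in L^2$ and $F\in L^2(\Omega;L^2_tL^{4/3}_x)$, the problem*

$$
dU=\big((i\Delta+M+N)U+F\big)dt+\sum_kG_kU\,d\beta_k,\qquad U(0)=U_0,
$$

*has exactly one adapted solution with paths in $S(\tau)$. It satisfies*

$$
\mathbb E\|U\|_{S(\tau)}^2\le C(\|a\|_{L^1})\Big(\|U_0\|_{L^2}^2+\mathbb E\|F\|_{L^2(0,\tau;L^{4/3})}^2\Big).
$$

*Proof.* Let $\mathcal DU$ be the sum of the Duhamel terms containing $M$, $N$ and $G_k$. By Lemma 3.1 and Hölder's inequality,

$$
\mathbb E\|\mathcal DU\|_{S(t\wedge\tau)}^2\le C\delta_0^2\,\mathbb E\|U\|_{S(t\wedge\tau)}^2+C\int_0^ta(s)\,\mathbb E\|U\|_{S(s\wedge\tau)}^2\,ds .
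$$

On the adapted processes in $L^2(\Omega;S(\tau))$, use the equivalent norm whose square is $\sup_te^{-\gamma\int_0^ta}\,\mathbb E\|U\|^2_{S(t\wedge\tau)}$. Then $\|\mathcal D\|^2\le C\delta_0^2+C/\gamma\le\frac14$ for small $\delta_0$ and large $\gamma$. This gives existence and the bound. For uniqueness, stop the difference of two solutions when its norm reaches $1$ and apply the same estimate. ∎

### 3.2. Control of the wave nonlinearity

**Lemma 3.3 (Quadratic estimates).** *Let $A(t),A'(t)$ be small real fields for $t\le T$, and let $X,X'\in C([0,T],H^1)$. Suppose that $U=(X,D_AX)$ and $U'=(X',D_{A'}X')$ have norm at most $R$ in $S(T)$, where $R\ge1$. Then*

$$
\|X\|_{L^\infty_tH^1_x}+\|X\|_{L^4_tW^{1,8/3}_x}\lesssim R,\qquad \big\||\nabla||X|^2\big\|_{L^2_{t,x}}\lesssim R^2,\tag{3.1}
$$

$$
\|X-X'\|_{L^\infty_tH^1_x}+\big\||\nabla|(|X|^2-|X'|^2)\big\|_{L^2_{t,x}}\lesssim R^2\big(\|U-U'\|_{S(T)}+\|A-A'\|_{L^\infty_tL^4_x}\big).\tag{3.2}
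$$

*Proof.* By Hölder's inequality, $S(T)\subset L^4_tL^{8/3}_x$. Lemma 2.4 thus gives the first bound in (3.1), as well as $\|X\|_{L^4_tL^8_x}\lesssim R$. With $w=D_AX$ we have

$$
\nabla|X|^2=2\operatorname{Re}(\overline Xw)+2A|X|^2,\tag{3.3}
$$

and therefore

$$
\|\nabla|X|^2\|_{L^2_{t,x}}\lesssim\|X\|_{L^\infty_tL^4_x}\|w\|_{L^2_tL^4_x}+\|A\|_{L^\infty_tL^4_x}\|X\|_{L^4_tL^8_x}^2\lesssim R^2 .
$$

Next, $D_A(X-X')=w-w'+(A-A')X'$, so Lemma 2.4 yields

$$
\|X-X'\|_{L^\infty_tH^1_x\cap L^4_tL^8_x}\lesssim\|U-U'\|_{S(T)}+R\|A-A'\|_{L^\infty_tL^4_x}.
$$

Subtracting the two identities (3.3) and using the same Hölder inequalities gives (3.2). ∎

## 4. LWP and blow-up alternative

### 4.1. Linear equation with potential

We fix $\delta$ so small that the fields $A(v)$ of Lemma 2.2 are small and $C\delta\le\delta_0$, where $C$ is the absolute constant in the proof below.

**Proposition 4.1.** *Let $\tau$ be a bounded stopping time. Let $v$ be adapted and admissible on $[0,\tau]$, with $v(0)$ deterministic and $\|v(t)\|_{L^2}\le\delta$. Let $V$ be progressively measurable and let $g_k\in W^{1,\infty}$, all possibly complex-valued. Assume that*

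$$
\|V(t)\|_{W^{1,4}}^2+\sum_k\|g_k\|_{W^{1,\infty}}^2\le a(t),\qquad t\le\tau,
$$

*for a deterministic $a\in L^1(0,\infty)$. Then*

$$
dX=i\big(\Delta-\operatorname{Re}v-V\big)X\,dt+\sum_kg_kX\,d\beta_k,\qquad X(0)=X_0,\tag{4.1}
$$

*has exactly one adapted solution with paths in $C([0,\tau],H^1)$. The process $U=(X,D_{A(v)}X)$ satisfies*

$$
\mathbb E\|U\|_{S(\tau)}^2\lesssim\|X_0\|_{H^1}^2 .\tag{4.2}
$$

*Let $(v',V')$ be a second such pair, with $v'(0)=v(0)$, and suppose that $\|U'\|_{S(\tau)}\le R$ almost surely. Then*

$$
\mathbb E\|U-U'\|_{S(\tau)}^2\lesssim R^2\,\mathbb E\Big(\|v-v'\|_{L^\infty(0,\tau;L^2)}^2+\|V-V'\|_{L^2(0,\tau;W^{1,4})}^2\Big).\tag{4.3}
$$

*The constants depend only on $\|a\|_{L^1}$.*

*Proof.* Write $A=A(v)$ and $q=\operatorname{div}A+|A|^2=\operatorname{Re}v$. On $\mathbb C\times\mathbb C^4$ define the block matrices

$$
M=\begin{pmatrix}-iq&0\\-\partial_tA&-iq+2i\nabla A\end{pmatrix},\qquad \Gamma(f)=\begin{pmatrix}f&0\\ \nabla f&f\end{pmatrix}.
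$$

Lemma 2.2 gives $\|M\|_{L^2}\le C\delta$. By Lemma 3.2, the system

$$
dU=\big(i\Delta+M-i\Gamma(V)\big)U\,dt+\sum_k\Gamma(g_k)U\,d\beta_k,\qquad U(0)=(X_0,D_{A(0)}X_0),\tag{4.4}
$$

has a solution $U=(X,w)$ obeying (4.2). Its first row is (4.1). We must show that $X\in C([0,\tau],H^1)$ and $w=D_AX$.

Let $A^\varepsilon$ and $V^\varepsilon$ be spatial mollifications of $A$ and $V$. Define $q^\varepsilon=\operatorname{div}A^\varepsilon+|A^\varepsilon|^2$, and form $M^\varepsilon$ from $A^\varepsilon$ and $q^\varepsilon$. Then $\|M^\varepsilon\|_{L^2}\le C\delta$, and $M^\varepsilon\to M$ in $L^2$ for each $(t,\omega)$.

Consider (4.1) with $q^\varepsilon+V^\varepsilon$ in place of $\operatorname{Re}v+V$. Since $\|q^\varepsilon+V^\varepsilon\|_{W^{1,\infty}}^2\le C_\varepsilon(1+a(t))$, all coefficients act boundedly on $H^1$. Picard iteration therefore gives a solution $X^\varepsilon\in L^2(\Omega;C([0,\tau],H^1))$. We apply $D_{A^\varepsilon}$ to its equation, using Lemma 2.3 and the rules

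$$
d(D_{A^\varepsilon}X^\varepsilon)=D_{A^\varepsilon}\,dX^\varepsilon-(\partial_tA^\varepsilon)X^\varepsilon\,dt,\qquad D_{A^\varepsilon}(fX^\varepsilon)=fD_{A^\varepsilon}X^\varepsilon+X^\varepsilon\nabla f .
$$

This shows that $U^\varepsilon=(X^\varepsilon,D_{A^\varepsilon}X^\varepsilon)$ solves (4.4) in $H^{-2}$, with $M^\varepsilon,V^\varepsilon,A^\varepsilon(0)$ in place of $M,V,A(0)$. For fixed $\varepsilon$, the coefficient $M^\varepsilon$ is bounded in $L^4$ and $U^\varepsilon\in L^2(\Omega;C([0,\tau],L^2))$. Hence $U^\varepsilon\in L^2(\Omega;S(\tau))$ by Lemma 3.1.

The difference $U^\varepsilon-U$ solves the mollified system with forcing $\big(M^\varepsilon-M-i\Gamma(V^\varepsilon-V)\big)U$. This forcing tends to zero in $L^2(\Omega;L^2_tL^{4/3}_x)$ by dominated convergence, and the initial datum tends to zero in $L^2$. By Lemma 3.2, $U^\varepsilon\to U$ in $S(\tau)$ almost surely along a subsequence. Also $A^\varepsilon\to A$ in $C([0,\tau],L^4)$. By (3.2), $X^\varepsilon$ converges in $C([0,\tau],H^1)$ along this subsequence. Thus $X\in C([0,\tau],H^1)$ and $w=D_AX$.

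Since $\tau$ is bounded, $C([0,\tau],H^1)\subset S(\tau)$. Uniqueness thus follows from Lemma 3.2 applied to the scalar equation (4.1).

Finally, $U-U'$ solves (4.4) with zero datum and forcing $\big(M-M'-i\Gamma(V-V')\big)U'$. Lemma 2.2 gives $\|M-M'\|_{L^2}\lesssim\|v-v'\|_{L^2}$, so (4.3) follows from Lemma 3.2. ∎

### 4.2. Local well-posedness

The unknown of the fixed point argument is the source $f$ in (2.1).

**Truncation.** Fix large integers $K$ and $R$, and let $J$ be the Fourier projection onto $\{|\xi|\le K\}$. Let $v$ be adapted and admissible on $[0,K]$, with $v(0)=Y_0$. Set

$$
\ell(t)=\sup_{s\le t}\Big(\frac{\|(1-J)v(s)\|_{L^2}}\delta+\frac{\|v(s)\|_{L^2}+\|\mathcal T(s)\|_{H^2}+s}K\Big),
$$

and let $\sigma\le K$ be the first time at which $\ell\ge1$. On $[0,\sigma]$ we apply Proposition 4.1 to the admissible function $(1-J)v$, with

$$
V=\operatorname{Re}(Jv+\mathcal T)-i\mu,\qquad g_k=i\phi_k^{(1)},\qquad a=C_K\mathbf 1_{[0,K]} .
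$$

Its assumptions hold because $H^2\subset W^{1,4}$ and $H^4\subset W^{1,\infty}$. We obtain the solution $X$ of the first equation of (1.1) with $Y=v+\mathcal T$, and the associated process $U$. By (4.2), after enlarging $C_K$,

$$
\mathbb E\|U\|_{S(\sigma)}^2\le C_K,\tag{4.5}
$$

where $C_K$ depends neither on $v$ nor on $R$. Define

$$
m(t)=\min\big\{1,\ \ell(t)+R^{-1}\|U\|_{S(t)}\big\}\quad\text{for }t\le\sigma,\qquad m(t)=1\quad\text{for }t>\sigma .
$$

This process is adapted, continuous and nondecreasing. Its initial value depends only on the data, and $m(0)<\frac12$ for all $K,R\ge n_0(X_0,Y_0)$. We consider only such $K$ and $R$.

Let $\rho\le\sigma$ be the first time at which $m=1$, so that $\|U\|_{S(\rho)}\le R$. With $\theta(r)=\min\{1,2-2r\}$, put

$$
\Phi(v)=\theta(m)\,|\nabla||X|^2\ \text{ on }[0,\rho],\qquad \Phi(v)=0\ \text{ on }(\rho,K].
$$

Then $\Phi(v)$ is real and progressively measurable, and $\|\Phi(v)\|_{L^2_{t,x}}\lesssim R^2$ by (3.1).

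**Claim.** *For two such processes $v,v'$ and every stopping time $\eta\le K$,*

$$
\mathbb E\|\Phi(v)-\Phi(v')\|_{L^2(0,\eta;L^2)}^2\le C_{K,R}\,\mathbb E\|v-v'\|_{L^\infty(0,\eta;L^2)}^2 .\tag{4.6}
$$

In the proof, constants may depend on $K$ and $R$. Let $\zeta=\eta\wedge\rho\wedge\rho'$ and

$$
\Lambda=\|U-U'\|_{S(\zeta)}+\|v-v'\|_{L^\infty(0,\zeta;L^2)} .
$$

We have $\|V-V'\|_{W^{1,4}}\lesssim\|v-v'\|_{L^2}$. So (4.3) on $[0,\zeta]$ bounds $\mathbb E\Lambda^2$ by the right side of (4.6).

Now fix $\omega$ and assume, by symmetry, that $\rho\le\rho'$. On $[0,\zeta]$ the triangle inequality gives $|m-m'|\lesssim\Lambda$. If $\zeta<t\le\eta$, then $\zeta=\rho$, and by monotonicity

$$
0\le m(t)-m'(t)=1-m'(t)\le m(\zeta)-m'(\zeta)\lesssim\Lambda .
$$

On $[0,\eta]$ write

$$
\Phi(v)-\Phi(v')=\theta(m)\,|\nabla|\big(|X|^2-|X'|^2\big)+\big(\theta(m)-\theta(m')\big)|\nabla||X'|^2 .
$$

The first term vanishes after $\rho$ and the second after $\rho'$. By (3.2) and (3.1), both are $O(\Lambda)$ in $L^2(0,\eta;L^2)$. This proves the claim.

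**Contraction.** Let $\mathcal H$ be the space of real progressively measurable $f\in L^2(\Omega\times(0,K);L^2)$. For a stopping time $\eta\le K$, set

$$
[f]_\eta^2=\sup_{t\le K}e^{-\gamma t}\,\mathbb E\int_0^{t\wedge\eta}\|f\|_{L^2}^2\,ds .
$$

By (2.1), $\|v[f]-v[f']\|_{L^\infty(0,t\wedge\eta;L^2)}\le\int_0^{t\wedge\eta}\|f-f'\|_{L^2}\,ds$. Split this integral at time $(t-\kappa)_+$ and apply the Cauchy–Schwarz inequality to each part. Together with (4.6) for $t\wedge\eta$, this gives

$$
\big[\Phi(v[f])-\Phi(v[f'])\big]_\eta^2\le C_{K,R}\big(2\kappa+2Ke^{-\gamma\kappa}\big)[f-f']_\eta^2\le\tfrac14[f-f']_\eta^2,\tag{4.7}
$$

once we choose first $\kappa$ small and then $\gamma$ large.

Taking $\eta=K$, we obtain $f\in\mathcal H$ with $f=\Phi(v[f])$. Let $\tau_{K,R}>0$ be the first time at which the corresponding $m$ equals $\frac12$. Up to this time $\theta(m)=1$. Hence $(X,v[f]+\mathcal T)$ solves (1.1) on $[0,\tau_{K,R}]$.

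**Uniqueness.** Let $(X',Y')$ be any solution on $[0,\tau']$ with the same data. Put $f'=\mathbf 1_{[0,\tau']}|\nabla||X'|^2$ and $v'=v[f']$, the integral being taken in $H^{-1}$. Then $v'$ equals $Y'-\mathcal T$ up to $\tau'$ and is a free wave afterwards. So $v'$ is adapted and admissible, and the truncation applies to it.

Let $\eta=\tau'\wedge\inf\{t:m'(t)\ge\frac12\}$. By the uniqueness in Proposition 4.1, $X'$ agrees on $[0,\eta]$ with the linear solution associated with $v'$. Thus $f'=\Phi(v')$ on $[0,\eta]$, and in particular $[f']_\eta<\infty$. The proof of (4.7) uses $f-f'$ only on $[0,\eta]$, and it gives $[f-f']_\eta=0$.

It follows that $v'=v[f]$, $X'=X$ and $m'=m$ on $[0,\eta]$. The last equality forces $\eta=\tau'\wedge\tau_{K,R}$. We have shown that

$$
(X',Y')=(X,v[f]+\mathcal T)\quad\text{on }[0,\tau'\wedge\tau_{K,R}].\tag{4.8}
$$

### 4.3. Extension to maximal existence time

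By (4.8), the countably many solutions just constructed agree on their common intervals. They define a solution $(X,Y)$ on $[0,\tau^*)$, where

$$
\tau^*=\sup_{K,R\ge n_0}\tau_{K,R}
$$

is a positive stopping time. By (3.1) and $W^{1,8/3}\subset W^{1/2,4}$, we have $X\in L^4(0,T;W^{1/2,4})$ for $T<\tau^*$. Put $v=Y-\mathcal T$.

**Lemma 4.2 (Loss of compactness).** *Almost surely on $\{\tau^*<\infty\}$, the set $\{v(t):t<\tau^*\}$ is not relatively compact in $L^2$.*

*Proof.* Let $E_K$ be the event that the function $\ell$, formed with this $v$ and the parameter $K$, is at most $\frac14$ on $[0,\tau^*)$. If $\tau^*<\infty$ and the set is relatively compact, then $E_K$ occurs for large $K$. So it suffices to show that each $E_K$ is null.

On $E_K$, the equality $m(\tau_{K,R})=\frac12$ forces $\|U\|_{S(\tau_{K,R})}\ge R/4$, for every $R$. By (4.5) and Chebyshev's inequality, $\mathbb P(E_K)\le16C_KR^{-2}$. Let $R\to\infty$. ∎

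Let $(X',Y')$ be a solution on $[0,\tau']$. By (4.8) it agrees with $(X,Y)$ on $[0,\tau']\cap[0,\tau^*)$. On the event $\{\tau'\ge\tau^*\}$, the function $v$ would therefore extend continuously to $[0,\tau^*]$. This event is null by Lemma 4.2, which proves Theorem 1.1(a).

### 4.4. Blow-up alternative

It remains to show that $v$ has a limit at $\tau^*$ if both quantities in Theorem 1.1(b) are finite. The next lemma takes the place of [CHN2, Proposition 6.2] and [HRSZ, Lemma B.1]. Its proof is a normal form argument in the spirit of [GN, BGHN], reduced to a single identity in physical space.

**Lemma 4.3 (Convergence of the wave component).** *Let $T<\infty$. Suppose that $(u,v)\in C([0,T),H^1\times L^2)$ satisfies $\partial_tv=i|\nabla|(v+|u|^2)$, and that on $(0,T)$*

$$
u\in L^\infty_tH^1_x\cap L^2_tW^{1/2,4}_x,\qquad F:=(i\partial_t+\Delta)u\in L^2_tL^{8/5}_x .
$$

*Then $v(t)$ converges in $L^2$ as $t\to T$.*

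*Proof.* Let $P_{\le\lambda}$, $\lambda=1,2,4,\dots$, be smooth Littlewood–Paley cutoffs with real radial symbols. Set $P_{\le1/2}=0$ and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$. Consider the paraproduct

$$
\Pi(f,g)=\sum_\lambda P_\lambda f\,\big(P_{\le\lambda}+P_{\le\lambda/2}\big)g .
$$

By the Coifman–Meyer theorem [CM], the series converges in $L^r$ and

$$
\|\Pi(f,g)\|_{L^r}\lesssim\|f\|_{L^p}\|g\|_{L^q},\qquad \tfrac1r=\tfrac1p+\tfrac1q,\quad 1<p,q,r<\infty .\tag{4.9}
$$

Moreover, by Schur's test,

$$
|\Pi(u,\nabla\overline u)|\le2\sum_{\nu\le\lambda}|P_\lambda u|\,|\nabla P_\nu u|\lesssim\Big(\sum_\lambda\lambda|P_\lambda u|^2\Big)^{1/2}\Big(\sum_\nu\nu^{-1}|\nabla P_\nu u|^2\Big)^{1/2}.
$$

The Littlewood–Paley inequality bounds the $L^4$ norm of each factor by $C\|u\|_{W^{1/2,4}}$. Hence

$$
\|\Pi(u,\nabla\overline u)\|_{L^2}\lesssim\|u\|_{W^{1/2,4}}^2 .\tag{4.10}
$$

Let $Q=\Pi(u,\overline u)$. Its real part telescopes:

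$$
\operatorname{Re}Q=\sum_\lambda\big(|P_{\le\lambda}u|^2-|P_{\le\lambda/2}u|^2\big)=|u|^2 .
$$

Differentiating term by term, we find in the sense of distributions that

$$
(i\partial_t+\Delta)Q=\Pi(F,\overline u)-\Pi(u,\overline F)+2\operatorname{div}\Pi(u,\nabla\overline u)=:Z .\tag{4.11}
$$

Since $W^{1/2,4}\subset L^8$, the first two terms lie in $L^1_tL^{4/3}_x$ by (4.9). Using $L^{4/3}\subset\dot H^{-1}$ and (4.10), we obtain $Z\in L^1_t\dot H^{-1}_x$. Also $Q\in L^\infty_t(L^2_x\cap L^{4/3}_x)$ by (4.9).

The real part of (4.11) is $\Delta|u|^2=\operatorname{Re}Z+\partial_t\operatorname{Im}Q$. With $b=|\nabla|^{-1}\operatorname{Im}Q$, this reads $|\nabla||u|^2=-|\nabla|^{-1}\operatorname{Re}Z-\partial_tb$. The wave equation becomes

$$
(\partial_t-i|\nabla|)(v+ib)=\operatorname{Im}Q-i|\nabla|^{-1}\operatorname{Re}Z\ \in\ L^1(0,T;L^2).
$$

Hence $v+ib$ converges in $L^2$ as $t\to T$. Finally, by (4.9),

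$$
\|b(t)-b(s)\|_{L^2}\lesssim\|Q(t)-Q(s)\|_{L^{4/3}}\lesssim\|u\|_{L^\infty_tL^4_x}\|u(t)-u(s)\|_{L^2}.
$$

The right side tends to zero as $s,t\to T$, because $u$ is bounded in $H^1$ and $\partial_tu\in L^2_tH^{-1}_x$. So $b$ converges in $L^2$, and therefore so does $v$. ∎

*Proof of Theorem 1.1(b).* Let $u=e^{-W_1}X$. The $\phi_k^{(1)}$ are real, so $|u|=|X|$ and $de^{-W_1}=-e^{-W_1}(dW_1+\mu\,dt)$. In Itô's product rule for $u$, the stochastic integrals cancel and so do the terms containing $\mu$. Thus, almost surely on $[0,\tau^*)$,

$$
(i\partial_t+\Delta)u=\big(\operatorname{Re}Y-\nabla W_1\cdot\nabla W_1-\Delta W_1\big)u-2\nabla W_1\cdot\nabla u .\tag{4.12}
$$

Fix a path for which $\tau^*<\infty$ and both quantities in (b) are finite. Since $W_1\in C([0,\tau^*],H^4)$, the function $e^{-W_1}$ is bounded in $W^{1,\infty}$. It is therefore a uniformly bounded multiplier on $H^1$, $L^4$ and $W^{1,4}$, and by interpolation on $W^{1/2,4}$. Hence $u\in L^\infty_tH^1_x\cap L^2_tW^{1/2,4}_x$ on $(0,\tau^*)$.

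In (4.12) the bracket lies in $L^\infty_tL^2_x$ and $u\in L^2_tL^8_x$, while $\nabla W_1\in L^\infty_tL^8_x$ and $\nabla u\in L^\infty_tL^2_x$. So the right side lies in $L^2_tL^{8/5}_x$. By Lemma 4.3, $v(t)$ converges in $L^2$ as $t\to\tau^*$. By Lemma 4.2, such paths form a null set. This completes the proof of Theorem 1.1. ∎

## 5. GWP and scattering via regularization by noise

As in [HRSZ], put $z=e^{\hat\mu t-W_1}X$. By Itô's formula, (1.1) becomes

$$
(i\partial_t+\Delta)z=\operatorname{Re}(Y)z,\qquad \partial_tY=i|\nabla|Y+ih\,|\nabla||z|^2,\tag{5.1}
$$

where $h(t)=e^{-2c\beta(t)-2c^2t}$. For each fixed continuous real $h$, Subsections 4.2 and 4.3 apply to (5.1), with no noise and with $\Phi$ multiplied by $h$. So (5.1) has a unique maximal solution that is continuous in $H^1\times L^2$.

**Proposition 5.1.** *There is $\varepsilon_0=\varepsilon_0(X_0,Y_0)>0$ such that, if $\|h\|_{L^2(0,\infty)}\le\varepsilon_0$, then the solution of (5.1) is global and $(e^{-it\Delta}z,e^{-it|\nabla|}Y)$ converges in $H^1\times L^2$ as $t\to\infty$.*

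*Proof.* Split $Y_0=y+\tilde y$, where $\|y\|_{L^2}\le\delta/2$ and the Fourier transform of $\tilde y$ lies in $C_c^\infty(\mathbb R^4\setminus\{0\})$. Let $V=\operatorname{Re}e^{it|\nabla|}\tilde y$. The dispersive estimate $\|V(t)\|_{W^{1,\infty}}\lesssim\langle t\rangle^{-3/2}$ and the bound $\|V(t)\|_{H^1}\lesssim1$ give

$$
\|V(t)\|_{W^{1,4}}^2\le C\langle t\rangle^{-3/2}=:a(t).
$$

As $a$ is integrable, Proposition 4.1 with $g_k=0$ applies on every interval $[0,T]$, with constants independent of $T$.

For real $f\in L^2(0,\infty;L^2)$ with norm at most $R_0$, set

$$
v_f(t)=e^{it|\nabla|}y+i\int_0^te^{i(t-s)|\nabla|}h(s)f(s)\,ds .
$$

This function is admissible, and

$$
\|v_f\|_{L^\infty_tL^2_x}\le\delta/2+\varepsilon_0R_0,\qquad \|v_f-v_{f'}\|_{L^\infty_tL^2_x}\le\varepsilon_0\|f-f'\|_{L^2_{t,x}} .
$$

Assume $\varepsilon_0R_0\le\delta/2$, and let $z_f$ solve (4.1) with the pair $(v_f,V)$. By (4.2) and (3.1), the $L^2_{t,x}$ norm of $|\nabla||z_f|^2$ is bounded by a constant depending only on the data. We take this constant as $R_0$. By (4.3) and (3.2), the map $f\mapsto|\nabla||z_f|^2$ is then a contraction for small $\varepsilon_0$. Its fixed point gives the global solution $z=z_f$, $Y=v_f+e^{it|\nabla|}\tilde y$.

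Since $hf\in L^1_tL^2_x$, the function $e^{-it|\nabla|}Y$ converges in $L^2$. Let $A=A(v_f)$, $w=D_Az$ and $U=(z,w)$. By (4.4), $(\partial_t-i\Delta)U\in L^2(0,\infty;L^{4/3})$. The Strichartz estimate then shows that $e^{-it\Delta}U$ converges in $L^2$.

In particular, $\Delta^{-1}\operatorname{div}w$ is asymptotic in $\dot H^1$ to a free Schrödinger wave. Such a wave tends to zero in $L^4$, by the dispersive estimate and density. By (2.2) and (2.3),

$$
\|\nabla z-w\|_{L^2}\le\|A\|_{L^4}\|z\|_{L^4}\lesssim\|\Delta^{-1}\operatorname{div}w\|_{L^4}\longrightarrow0 .
$$

Hence $e^{-it\Delta}z$ converges in $H^1$. ∎

*Proof of Theorem 1.2.* The process $h$ is a positive continuous martingale with $h(0)=1$ and $h(t)\to0$. Its total quadratic variation is $4c^2\|h\|_{L^2(0,\infty)}^2$. By the Dambis–Dubins–Schwarz theorem [RY, Chapter V], this has the law of the time $T_0$ at which a Brownian motion started from $1$ first hits $0$. The reflection principle gives $\mathbb P(T_0>s)\le s^{-1/2}$. Therefore

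$$
\mathbb P\big(\|h\|_{L^2(0,\infty)}>\varepsilon_0\big)\le\frac1{2|c|\varepsilon_0},
$$

and the theorem follows from Proposition 5.1. ∎
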